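\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{relemmaround}{Lemma~\ref{lem:round}}
\newtheorem*{relemmamain}{Lemma~\ref{lem:main}}
\newtheorem*{relemmainteger}{Lemma~\ref{lem:integer}}
\newtheorem*{relemmafraction}{Lemma~\ref{lem:fraction}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\law}{\operatorname{law}}
\newcommand{\pen}{\operatorname{pen}}
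\newcommand{\Def}{\operatorname{def}}
\newcommand{\KL}[2]{\operatorname{KL}(#1\,\|\,#2)}

\title{Almost-Polynomial Hardness of Approximating the Spectral Radius of Hypergraphs and the Norms of Nonnegative Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spectral radius of a $d$-uniform hypergraph is the maximum of its edge polynomial over the unit sphere. It is a basic case of maximizing a form with nonnegative coefficients, or of computing the spectral norm of a nonnegative tensor. For $d\geq 3$, the published polynomial-time algorithms lose a factor $n^{\Omega(1)}$, whereas the constant-gap hardness of Liu and Wu (2026) reaches at most $2^{O(\sqrt{\log n})}$ under tensor powering. We prove almost-polynomial hardness for every $d\geq 3$. Under the Exponential Time Hypothesis (ETH), no polynomial-time algorithm achieves a factor $n^{1/(\log\log n)^{c}}$, for some constant $c$. Under Gap-ETH, a factor $n^{\eps}$ requires time $n^{\Omega(1/(\eps\log^2(1/\eps)))}$, so no factor $n^{o(1)}$ is achievable in polynomial time. The last conclusion extends to the $\ell_p$-sphere for every rational $p\in(1,d)$ with numerator at most $d$; for $p\geq d$ the problem is a convex program. Both results come from one reduction, which turns an entropy inequality with a large, stable family of equality cases into a nonnegative tensor whose norm detects large independent sets.
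\end{abstract}

\section{Introduction}

Nonnegativity often makes spectral problems tractable. For matrices this is the content of Perron--Frobenius theory, and parts of that theory extend to tensors \cite{FGH}. Nonnegative coefficients also allow better algorithms for polynomial optimization over the sphere than are available for signed coefficients \cite{BKS,BGGLT}. This paper asks whether they allow the optimum to be approximated within a subpolynomial factor, and shows that they do not, assuming Gap-ETH.

Our hard instances are unweighted hypergraphs. For a $d$-uniform hypergraph $\Hc=(V,E)$ on $n$ vertices and a real $p\geq 1$, the \emph{$p$-spectral radius} \cite{KLM,Nikiforov} is, up to a normalizing constant,
\[
\lambda_p(\Hc)=\max_{x\in\R^V,\ \norm{x}_p=1}\ \sum_{e\in E}\ \prod_{v\in e}x_v .
\]
An algorithm approximates $\lambda_p$ \emph{within a factor} $F$ if it outputs $\hat\lambda$ with $\hat\lambda\leq\lambda_p(\Hc)\leq F\hat\lambda$. Throughout, $d$ and $p$ are constants.

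We start with the Euclidean case $p=2$. Here $\lambda_2(\Hc)$ is proportional to the spectral norm of the adjacency tensor, which is the first eigenvalue of Friedman and Wigderson \cite{FW}. For forms with nonnegative coefficients, Barak, Kelner and Steurer \cite{BKS} gave a quasi-polynomial-time algorithm whose additive error is a small multiple of the norm of a matrix flattening. That norm can exceed the optimum by a polynomial factor. The best published multiplicative guarantee that we know of is due to Bhattiprolu, Ghosh, Guruswami, Lee and Tulsiani \cite{BGGLT}, who achieve a factor $O((n/q)^{d/4-1/2})$ in time $n^{O(q)}$. As evidence that large factors may be unavoidable, they constructed $4$-uniform hypergraphs on which the basic sum-of-squares relaxation has gap $\widetilde\Omega(n^{1/6})$. Whether the problem itself is hard to approximate within anything close to a polynomial factor was left open.

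On the hardness side, Nesterov's reduction \cite{Nesterov} from the Motzkin--Straus program rules out inverse-polynomial accuracy. With signs allowed, the short unentangled proofs for SAT of \cite{ABDFS,HM} give hardness within $\exp((\log n)^{1/2-\eps})$ under the Exponential Time Hypothesis (ETH) \cite{BBHKSZ}. Recently, Liu and Wu \cite{LW} constructed stoquastic versions of these proofs. This gives a constant gap for nonnegative tensors of dimension $2^{\widetilde O(\sqrt m)}$, where $m$ is the size of the formula, and shows that the algorithm of \cite{BKS} is essentially optimal under ETH. The usual way to enlarge such a gap is to take tensor powers. The $j$-th power has gap $2^{O(j)}$ and dimension about $2^{j\sqrt m}$, and the dimension must stay below $2^m$. This route therefore ends at a factor $2^{O(\sqrt{\log n})}$.

Our first result raises the factor to an almost polynomial one, and gives a tradeoff between the factor and the running time. The hypotheses ETH and Gap-ETH are recalled in Section~\ref{sec:prelim}.

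\begin{theorem}\label{thm:main1}
For every $d\geq 3$ there are constants $c,c'>0$ such that the following hold for $\lambda_2$ on $n$-vertex $d$-uniform hypergraphs.
\begin{enumerate}
\item\label{it:poly} Under ETH, no polynomial-time algorithm achieves a factor $n^{1/(\log\log n)^c}$.
\item\label{it:quasi} Under ETH, for every fixed $\theta\in[0,1)$, no algorithm achieves a factor $O(2^{(\log n)^\theta})$ in time $\exp\big((\log n)^{2-\theta}/(\log\log n)^c\big)$.
\item\label{it:gap} Under Gap-ETH, for every sufficiently small $\eps>0$, no algorithm achieves a factor $n^\eps$ in time $O\big(n^{c'/(\eps\log^2(1/\eps))}\big)$. In particular, no polynomial-time algorithm achieves a factor $n^{o(1)}$.
\end{enumerate}
\end{theorem}

We next consider other exponents. When $p\geq d$, the substitution $y_v=x_v^p$ turns the problem into the maximization of a concave function over the simplex. It can then be solved to any desired accuracy in polynomial time; see also \cite{FG}. When $p=1$, a single edge already gives a constant-factor approximation. For the intermediate exponents other than $2$, we are not aware of a published result that excludes a constant factor.

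\begin{theorem}\label{thm:main2}
Let $d\geq 3$, and let $p\in(1,d)$ be a rational number whose numerator, in lowest terms, is at most $d$. Under Gap-ETH there is $c'>0$ such that, for every sufficiently small $\eps>0$, no algorithm approximates $\lambda_p$ on $n$-vertex $d$-uniform hypergraphs within a factor $n^\eps$ in time $O(n^{c'\log(1/\eps)})$. In particular, no polynomial-time algorithm achieves a factor $n^{o(1)}$.

If $p$ is an integer, then all three items of Theorem~\ref{thm:main1} hold for $\lambda_p$.
\end{theorem}

Thus every rational $p>1$ is hard for all sufficiently large $d$. For $d=3$, the theorem covers $p=3/2$ and $p=2$.

\begin{remark}
The hypergraphs in both theorems are $d$-partite, so the same bounds hold for the $\ell_p$ injective norm of order-$d$ tensors with entries in $\{0,1\}$. The reductions are deterministic. Under the randomized forms of the hypotheses, they exclude randomized algorithms as well.
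\end{remark}

Both theorems are derived from a general reduction, described in the next section. Its parameters follow the birthday-repetition method \cite{ABDFS,AIM,MR}, which Manurangsi \cite{Manurangsi} used to obtain factors of the same shape for densest $k$-subgraph. Entropy accounting for such reductions appears in \cite{BKRW}, and the passage from mutual information to Hellinger distance is central to the rounding in \cite{BKS}. Our contribution is to obtain independent and identically distributed samples from the near-equality cases of an entropy inequality, with a constant that depends neither on the alphabet nor on the number of samples. This is what allows the logarithm of the gap to grow linearly with the expected number of collisions among the samples.

\section{Proof Outline}

\subsection{Preliminaries: tensors, entropy and gap satisfiability}\label{sec:prelim}

A nonnegative tensor of order $d$ and dimension $N$ is a map $T:[N]^d\to\R_{\geq0}$. We identify it with a multilinear form, and write
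\[
T(f_1,\dots,f_d)=\sum_{y\in[N]^d}T(y)\prod_{i=1}^d f_i(y_i),\qquad
\norm{T}_p=\max_{\norm{f_1}_p=\dots=\norm{f_d}_p=1}T(f_1,\dots,f_d).
\]
Appending a mode that is supported on a single index does not change $\norm{T}_p$, so hardness for one order implies hardness for all larger orders. The following routine lemma, proved in Section~\ref{sec:formula}, lets us work with weighted tensors.

\newcommand{\stateround}{Let $T$ be a nonnegative rational tensor of order $d$ and dimension $N\geq2$. In polynomial time one can construct $O(\log N)$ hypergraphs, each $d$-partite and $d$-uniform on $dN$ vertices, such that approximations of their $p$-spectral radii within a factor $F$ give an approximation of $\norm{T}_p$ within a factor $O(F\log N)$.}
\begin{lemma}\label{lem:round}
\stateround
\end{lemma}

Logarithms are natural. We write $H$ for entropy, $I(\cdot\,;\cdot)$ for mutual information and $\operatorname{KL}$ for relative entropy. For a vector $Z=(Z_1,\dots,Z_k)$ we put $Z_{<a}=(Z_1,\dots,Z_{a-1})$. The Hellinger distance between two distributions is $h(\nu,\rho)=\norm{\sqrt\nu-\sqrt\rho}_2$. It is a metric, and it satisfies
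\begin{equation}\label{eq:hkl}
h^2(\nu,\rho)\leq\KL{\nu}{\rho}.
\end{equation}

ETH \cite{IPZ} asserts that, for some $\xi>0$, 3SAT on $v$ variables cannot be solved in time $O(2^{\xi v})$. Gap-ETH \cite{DinurGap,MR} asserts the same for the problem of distinguishing satisfiable formulas with $O(v)$ clauses from those in which every assignment falsifies a certain constant fraction of the clauses.

In the problem $\textsc{Gap3SAT}(\gamma_0,K)$, the input has $m$ clauses of three literals each, and every variable occurs at most $K$ times. The task is to distinguish satisfiable formulas from those in which every assignment falsifies at least $\gamma_0m$ clauses. We use the hypotheses only through the following standard consequence of the sparsification lemma \cite{IPZ}, the quasilinear PCP theorem \cite{DinurPCP} and linear-size degree reduction \cite{PY}.

\begin{lemma}[\cite{IPZ,DinurPCP,PY}]\label{lem:sat}
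Under ETH, there are $\gamma_0,K,\kappa>0$ such that $\textsc{Gap3SAT}(\gamma_0,K)$ cannot be solved in time $2^{O(m/(\log m)^\kappa)}$. Under Gap-ETH, there are $\gamma_0,K,\xi>0$ such that it cannot be solved in time $O(2^{\xi m})$.
\end{lemma}

\subsection{Our approach: gadgets and stability}\label{sec:approach}

We split a formula into blocks. The assignment to each block is stored in the choice of a maximizer of a small tensor, which we call a gadget. The reduction is efficient because the number of maximizers is superpolynomial in the dimension of the gadget. We take a tensor power of the gadget, with one factor for each block, and multiply its entries by a mild penalty that tests the formula. The difficulty is that a maximizer of the penalized tensor may correlate the blocks in an arbitrary way. The definitions below express in terms of entropy what such correlations cost.

\begin{definition}[Gadget]\label{def:gadget}
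A \emph{gadget} of order $d$ and dimension $q$ over a finite alphabet $\Sigma$ consists of a nonempty set $\Omega\subseteq[q]^d$, involutions $\tau_1,\dots,\tau_d$ of $[q]$ (the identity is allowed), and two maps $\sigma_1,\sigma_2:\Omega\to\Sigma$.
\end{definition}

Fix a gadget and an exponent $p>1$. Let $\omega=(\omega_1,\dots,\omega_k)$ be a random element of $\Omega^k$ with an arbitrary law $\mu$. We associate with it the following random vectors.
\begin{itemize}
\item For $i\in[d]$, the vector $X_i\in[q]^k$ lists the $i$-th coordinates of $\omega_1,\dots,\omega_k$.
\item The vector $\widetilde X_i$ is obtained from $X_i$ by applying $\tau_i$ to each entry independently with probability $1/2$.
\item The \emph{samples} $A,B\in\Sigma^k$ are given by $A_a=\sigma_1(\omega_a)$ and $B_a=\sigma_2(\omega_a)$.
\end{itemize}
The \emph{deficit} of $\mu$ is
\begin{equation}\label{eq:deficit}
\Def(\mu)=\frac1p\sum_{i=1}^dH(\widetilde X_i)-H(\omega).
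\end{equation}
In Section~\ref{sec:formula} we construct a nonnegative tensor whose log-norm is the maximum over $\mu$ of $-\Def(\mu)$ minus the expected penalty. We want a small deficit to force the sample $B$ to resemble a sequence of independent draws from distributions that are determined by $A$.

\begin{definition}[Stability]\label{def:stable}
The gadget is \emph{$C$-stable} at exponent $p$ if, for every $k\geq1$ and every law $\mu$ on $\Omega^k$, the random distributions
\[
\nu_a=\law(A_a\mid A_{<a}),\qquad \rho_a=\law(B_a\mid A,B_{<a})
\]
satisfy $\sum_{a=1}^k\E\,h^2(\nu_a,\rho_a)\leq C\Def(\mu)$.

A nonempty set $U\subseteq\Sigma$ is \emph{admissible} if there is a law on $\Omega$ (the case $k=1$) with deficit zero under which $A$ and $B$ are independent and uniform on $U$.
\end{definition}

\begin{example}\label{ex:triangle}
Let $p=2$ and $d=3$. Identify $[q]$ with $\Sigma^2$, and let $\Omega$ consist of the triples $\big((y,z),(x,z),(x,y)\big)$ with $x,y,z\in\Sigma$. This is the support of the matrix multiplication tensor. Let $\tau_3$ exchange $x$ and $y$, let $\tau_1,\tau_2$ be the identity, and let the samples be $x$ and $y$. For $k=1$, the deficit vanishes exactly when $x,y,z$ are independent and $x,y$ have the same law. All $2^{|\Sigma|}-1$ nonempty sets are admissible, although the dimension is only $|\Sigma|^2$.
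\end{example}

We need two families of stable gadgets. The first generalizes Example~\ref{ex:triangle}, and the second is built from Reed--Solomon codes. Both are analyzed in Section~\ref{sec:stability}.

\newcommand{\stateinteger}{Let $p\geq2$ be an integer. Over every finite alphabet $\Sigma$ there is an explicit gadget of order $p+1$ and dimension $|\Sigma|^p$ that is $8p$-stable at exponent $p$, and for which every nonempty subset of $\Sigma$ is admissible.}
\begin{lemma}\label{lem:integer}
\stateinteger
\end{lemma}

\newcommand{\statefraction}{Let $2\leq r<d$ be integers, and let $\ell\geq d$ be a prime. Over every finite $\F_\ell$-vector space $\Sigma$ there is an explicit gadget of order $d$ and dimension $|\Sigma|$ that is $15(\ell+2)^22^d$-stable at exponent $d/r$, and for which every subspace of $\Sigma$ is admissible.}
\begin{lemma}\label{lem:fraction}
\statefraction
\end{lemma}

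The general reduction starts from a graph $G$ on the vertex set $[k]\times\Sigma$. We call the sets $\{a\}\times\Sigma$ its \emph{blocks}, and write $\alpha(G)$ for its independence number. The next lemma is proved in Section~\ref{sec:reduction}.

\newcommand{\statemain}{Consider a gadget of order $d$ and dimension $q$ over $\Sigma$ that is $C$-stable at exponent $p$. Let $C,\Delta,u$ be positive integers and let $\gamma\in(0,1)$ be rational. Let $G$ be a graph on $[k]\times\Sigma$ in which every vertex has neighbors in at most $\Delta$ blocks other than its own.

There are a nonnegative rational tensor $T$ of order $d$ and dimension $N=q^k$, and an explicit threshold $\Lambda>0$, with the following properties.
\begin{enumerate}
\item[(a)] If $G$ has an independent set $\bigcup_{a\in[k]}\{a\}\times U_a$ in which every $U_a$ is admissible and has size $u$, then $\norm{T}_p\geq\Lambda$.
\item[(b)] If $\alpha(G)\leq(1-\gamma)ku$, then $\norm{T}_p\leq\Lambda\exp\big(-\frac{\gamma^2k}{200\,C\Delta u}\big)$.
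\end{enumerate}
For fixed $d$, the tensor $T$ can be computed in time polynomial in $N$ and the size of the input.}
\begin{lemma}\label{lem:main}
\statemain
\end{lemma}

We refer to the ratio between the bounds in (a) and (b) as the \emph{gap}. To deduce the theorems, it remains to encode a formula by a graph whose intended independent sets are admissible.

\begin{proof}[Proof of Theorems~\ref{thm:main1} and~\ref{thm:main2}]
Take an instance of $\textsc{Gap3SAT}(\gamma_0,K)$ with $m$ clauses, where $m$ is large and $\gamma_0$ is rational. A \emph{dummy clause} is a clause on three fresh variables. In each case below we construct a tensor of dimension $N$ and raise its order to $d$. Lemma~\ref{lem:round} then gives $O(\log N)$ hypergraphs on $n=dN$ vertices. An approximation within a factor $F$ decides the instance whenever the gap is $\omega(F\log N)$.

\medskip\noindent\emph{Integer exponents.} Let $2\leq p<d$ be an integer, and let $1\leq t\leq m$ be an integer parameter. Add fewer than $t$ dummy clauses, and split the clauses into $k=\lceil m/t\rceil$ blocks of $t$ clauses each. Let $G$ be the usual graph on literal occurrences: two occurrences are adjacent if they lie in the same clause or are complementary. Its vertex set is $[k]\times\Sigma$ with $\Sigma=[t]\times[3]$, and we may take $\Delta=K$.

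If the formula is satisfiable, choosing one true literal in each clause gives an independent set with $u=t$ vertices in each block. Conversely, the clauses that meet an independent set can be satisfied simultaneously. In the negative case, therefore, $\alpha(G)\leq kt-\gamma_0m\leq(1-\gamma_0/2)kt$. Lemmas~\ref{lem:integer} and~\ref{lem:main} give a tensor of order $p+1\leq d$ with
\begin{equation}\label{eq:parameters}
\log N=pk\log(3t)=\Theta\Big(\frac{m\log(3t)}{t}\Big),\qquad
\log(\mathrm{gap})=\Omega\Big(\frac m{t^2}\Big)=\Omega\Big(\frac{\log N}{t\log(3t)}\Big).
\end{equation}
The implicit constants do not depend on $t$. The three items follow from three choices of $t$. For the first two we set $c=\kappa+6$, with $\kappa$ as in Lemma~\ref{lem:sat}.

For Item~\ref{it:poly}, take $t=\lceil(\log m)^{\kappa+1}\rceil$. Then $\log\log n=(1+o(1))\log m$, and the gap is at least $n^{1/(\log\log n)^{\kappa+2}}$. Since $n^{O(1)}=2^{O(m/(\log m)^\kappa)}$, an algorithm as in Item~\ref{it:poly} would contradict Lemma~\ref{lem:sat}.

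For Item~\ref{it:quasi}, take $t=\lfloor m^{(1-\theta)/(2-\theta)}/(\log m)^2\rfloor$. Then
\[
\log n=\Theta\big(m^{1/(2-\theta)}(\log m)^3\big),\qquad
\log(\mathrm{gap})=\Omega\big(m^{\theta/(2-\theta)}(\log m)^4\big)=\omega\big((\log n)^\theta+\log\log n\big).
\]
Also $(\log n)^{2-\theta}/(\log\log n)^c=O(m/(\log m)^\kappa)$, so an algorithm as in Item~\ref{it:quasi} would again contradict Lemma~\ref{lem:sat}.

For Item~\ref{it:gap}, use \eqref{eq:parameters} to choose a constant $t=\Theta(1/(\eps\log(1/\eps)))$ for which the gap is at least $N^{2\eps}$. An algorithm with factor $n^\eps$ and running time $O(n^z)$ then decides the instance in time $\exp(O((z+1)m\log(3t)/t))$. By Lemma~\ref{lem:sat}, $z+1=\Omega(t/\log(3t))=\Omega(1/(\eps\log^2(1/\eps)))$. This proves Theorem~\ref{thm:main1} and the integer case of Theorem~\ref{thm:main2}.

\medskip\noindent\emph{Fractional exponents.} Let $p=d_0/r$ with $2\leq r<d_0\leq d$. Fix a prime $\ell\geq d_0$ and a surjection $\chi:\F_\ell\to[3]$, and let $s$ be a large constant.

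Each clause shares a variable with at most $3K$ others. We can therefore greedily partition the clauses into $3K+1$ classes, each consisting of variable-disjoint clauses. Split each class into \emph{rows} of $s$ clauses, and group the rows into $k$ blocks of $s$ rows, padding with dummy clauses at both steps. Only a constant number of dummy clauses is needed, so $m\leq ks^2\leq2m$.

Let $\Sigma=\F_\ell^s\times\F_\ell^s$, and let $e_1,\dots,e_s$ be the standard basis of $\F_\ell^s$. A vertex of the form $(a,e_i,y)$ \emph{selects} $s$ literals: for each $j\in[s]$, literal number $\chi(y_j)$ of the $j$-th clause in row $i$ of block $a$. Other vertices select nothing. Two distinct vertices $(a,x,y)$ and $(a',x',y')$ are adjacent in $G$ if $(a,x)=(a',x')$, or if one selects the negation of a literal selected by the other. We may take $\Delta=sK$, and we set $u=\ell^s$.

Suppose that the formula has a satisfying assignment. For each block $a$, choose a linear map $L_a:\F_\ell^s\to\F_\ell^s$ such that every vertex $(a,e_i,L_ae_i)$ selects only true literals. The sets $U_a=\{(x,L_ax):x\in\F_\ell^s\}$ are subspaces of size $u$, and they form an independent set.

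Conversely, an independent set contains at most one vertex for each of the $ku$ pairs $(a,x)$. The literals selected by its vertices are consistent. Within one vertex this holds because a row is variable-disjoint, and between vertices it holds by independence. In the negative case, the set must therefore miss at least $\gamma_0m/s\geq\gamma_0k/2$ of the pairs $(a,e_i)$. Thus $\alpha(G)\leq(1-\gamma)ku$ with $\gamma=\gamma_0/(2\ell^s)$.

Lemmas~\ref{lem:fraction} and~\ref{lem:main} give a tensor of order $d_0$ with
\[
\log N=2sk\log\ell=O(m/s),\qquad \log(\mathrm{gap})=\Omega\big(k/(s\ell^{3s})\big).
\]
For large $s$ the gap is at least $N^{\ell^{-4s}}$. This is at least $N^{2\eps}$ when $s=\lfloor\frac14\log_\ell\frac1{2\eps}\rfloor$. An algorithm with factor $n^\eps$ and running time $O(n^z)$ then decides the instance in time $\exp(O((z+1)m/s))$. Lemma~\ref{lem:sat} forces $z+1=\Omega(s)=\Omega(\log(1/\eps))$.
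\end{proof}

The gadgets require an exact balance between the two terms of \eqref{eq:deficit}, which accounts for the arithmetic condition in Theorem~\ref{thm:main2}. We do not resolve the other exponents in $(1,d)$. Nor do we treat $d=2$, which corresponds to hypercontractive norms of nonnegative matrices \cite{BV}. Our bounds also allow an $n^\eps$-approximation for every fixed $\eps>0$, provided that the exponent of its running time grows as $\eps\to0$.

\section{Tensor norms and entropy}\label{sec:formula}

In this section we define the tensors used in the reduction and express their norms through the deficit. We then prove Lemma~\ref{lem:round}. We begin with a fact about the random involutions.

\begin{lemma}\label{lem:sym}
Let $\tau$ be an involution of a finite set $S$, and let $Z$ be a random element of $S^k$. Obtain $\widetilde Z$ by applying $\tau$ to each entry of $Z$ independently with probability $1/2$, and let $\phi=\law(\widetilde Z)$. Then:
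\begin{enumerate}
\item $\phi$ is invariant under applying $\tau$ to any one entry. In particular, every conditional law of $\widetilde Z_a$ given $\widetilde Z_{<a}$ is $\tau$-invariant.
\item $-\E\log\phi(Z)=H(\widetilde Z)$, and hence $\KL{\law(Z)}{\phi}=H(\widetilde Z)-H(Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The law $\phi$ is the average of $\law(Z)$ over an action of the group $\{0,1\}^k$, so it is invariant under that group. Consequently $\phi(Z)=\phi(\widetilde Z)$ always, and the second item follows by taking logarithms and expectations.
\end{proof}

Fix a gadget and an integer $k$. For $f:[q]^k\to\R$, let $P_if(x)$ be the average of $f$ over the $2^k$ ways of applying $\tau_i$ to a subset of the entries of $x$. Given a weight function $w:\Omega^k\to\R_{>0}$, define
\begin{equation}\label{eq:tensor}
T_w(f_1,\dots,f_d)=\sum_{\omega\in\Omega^k}w(\omega)\prod_{i=1}^d(P_if_i)\big(X_i(\omega)\big).
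\end{equation}
This is a nonnegative tensor of order $d$ and dimension $q^k$. The following formula is a form of the duality between Brascamp--Lieb inequalities and subadditivity of entropy \cite{CCE}.

\begin{lemma}\label{lem:formula}
We have $\log\norm{T_w}_p=\max_\mu\big\{\E_\mu\log w(\omega)-\Def(\mu)\big\}$, where $\mu$ ranges over the laws on $\Omega^k$.
\end{lemma}
\begin{proof}
Since $T_w$ is nonnegative, we may restrict attention to nonnegative $f_i$. The operator $P_i$ is idempotent and does not increase the $\ell_p$-norm, so we may also assume that $P_if_i=f_i$. For such functions, the Gibbs variational principle gives
\[
\log T_w(f_1,\dots,f_d)=\max_\mu\Big\{H(\omega)+\E_\mu\log w(\omega)+\sum_{i=1}^d\E_\mu\log f_i(X_i)\Big\},
\]
with the convention $\log0=-\infty$. Now fix $\mu$ and maximize over $f_i$. The function $f_i^p$ is a probability distribution, and $f_i(X_i)=f_i(\widetilde X_i)$. Hence
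\[
\E\log f_i(X_i)=\frac1p\,\E\log f_i^p(\widetilde X_i)\leq-\frac1pH(\widetilde X_i).
\]
Equality holds for $f_i^p=\law(\widetilde X_i)$, and this choice satisfies $P_if_i=f_i$ by Lemma~\ref{lem:sym}. Exchanging the two maxima proves the formula.
\end{proof}

\begin{relemmaround}
\stateround
\end{relemmaround}
\begin{proof}
We may assume that the largest entry of $T$ is $1$. Let $J=\lceil d\log_2N\rceil$. For $0\leq j\leq J$, let $T_j$ be the $\{0,1\}$-tensor that marks the entries of $T$ lying in $(2^{-j-1},2^{-j}]$. Put $W=\max_j2^{-j}\norm{T_j}_p$, and note that $W\geq\norm{T_0}_p\geq1$. The unmarked entries sum to at most $1$, so they form a tensor of norm at most $1$. The norm is monotone on nonnegative tensors and satisfies the triangle inequality, so
\[
W/2\leq\norm{T}_p\leq(J+1)W+1\leq(J+2)W.
\]

Let $\Hc_j$ be the $d$-partite hypergraph with parts of size $N$ whose edges are the nonzero entries of $T_j$. Consider the vectors whose restriction to the $i$-th part has $\ell_p$-norm $b_i^{1/p}$, where $\sum_ib_i=1$. The maximum of the edge polynomial over these vectors is $\norm{T_j}_p\prod_ib_i^{1/p}$. By the AM--GM inequality, $\lambda_p(\Hc_j)=d^{-d/p}\norm{T_j}_p$. Approximations of these radii therefore give an approximation of $W$ within the same factor.
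\end{proof}

\section{Hardness from stability: Proof of Lemma~\ref{lem:main}}\label{sec:reduction}

Let $M$ be the adjacency matrix of $G$ plus the identity matrix. The theorem of Motzkin and Straus \cite{MS} gives
\begin{equation}\label{eq:ms}
x^{\mathsf T}Mx\geq\frac{\norm{x}_1^2}{\alpha(G)}\qquad\text{for every nonnegative vector }x.
\end{equation}
For $a,b\in[k]$ and $y,z\in\Sigma$, write $M_{ab}(y,z)$ for the entry of $M$ in row $(a,y)$ and column $(b,z)$. When an argument of $M_{ab}$ is a distribution on $\Sigma$, we average over it, independently for the two arguments.

The penalty is a sampled version of the quadratic form in \eqref{eq:ms}. For $\omega\in\Omega^k$ with samples $A,B$, define
\begin{equation}\label{eq:pen}
\pen(\omega)=\sum_{a=1}^kM_{aa}(A_a,B_a)+2\sum_{a<b}M_{ab}(B_a,B_b).
\end{equation}
The events counted in \eqref{eq:pen} are rare, so we need to compare expectations with a small \emph{relative} error. Hellinger distance provides such a comparison. We write $\nu(g)$ for the expectation of a function $g$ under $\nu$.

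\begin{lemma}\label{lem:compare}
Let $\nu,\rho$ be distributions on $\Sigma$, let $g:\Sigma\to[0,L]$, and let $\eta>0$. Then
\[
\rho(g)\geq(1-\eta)\,\nu(g)-\frac L\eta\,h^2(\nu,\rho).
\]
\end{lemma}
\begin{proof}
At every point of $\Sigma$ we have $\nu-\rho\leq2\sqrt\nu(\sqrt\nu-\sqrt\rho)\leq\eta\nu+\eta^{-1}(\sqrt\nu-\sqrt\rho)^2$. Multiply by $g$ and sum.
\end{proof}

The next lemma shows that a law can bring the expected penalty appreciably below the Motzkin--Straus bound only by paying a proportional deficit.

\begin{lemma}\label{lem:penalty}
In the setting of Lemma~\ref{lem:main}, every law $\mu$ on $\Omega^k$ and every $\eta\in(0,1)$ satisfy
\[
\E_\mu\pen(\omega)\geq(1-2\eta)\frac{k^2}{\alpha(G)}-\frac{6C\Delta}{\eta}\Def(\mu).
\]
\end{lemma}
\begin{proof}
Let $\nu_a,\rho_a$ be as in Definition~\ref{def:stable}, and put $\Ec=\sum_a\E\,h^2(\nu_a,\rho_a)$. We replace the entries of $B$ in \eqref{eq:pen} by the distributions $\nu_a$, in two steps.

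For the first step, define
\[
g_b(z)=M_{bb}(A_b,z)+2\sum_{a<b}M_{ab}(B_a,z),
\]
so that $\pen(\omega)=\sum_bg_b(B_b)$. The function $g_b$ is determined by $(A,B_{<b})$, and therefore $\E\,g_b(B_b)=\E\,\rho_b(g_b)$. The vertex $(b,z)$ has neighbors in at most $\Delta$ other blocks, so $0\leq g_b\leq1+2\Delta\leq3\Delta$. Lemma~\ref{lem:compare} gives
\begin{equation}\label{eq:step1}
\E\pen(\omega)\geq(1-\eta)\sum_b\E\,\nu_b(g_b)-\frac{3\Delta}\eta\Ec.
\end{equation}
Given $A_{<b}$, the distribution $\nu_b$ is fixed and $A_b$ has law $\nu_b$. Hence $\E M_{bb}(A_b,\nu_b)=\E M_{bb}(\nu_b,\nu_b)$. Grouping the other terms by their smaller index, we obtain
\begin{equation}\label{eq:regroup}
\sum_b\E\,\nu_b(g_b)=\sum_b\E M_{bb}(\nu_b,\nu_b)+\sum_a\E\,g'_a(B_a),\qquad\text{where }g'_a(y)=2\sum_{b>a}M_{ab}(y,\nu_b).
\end{equation}

For the second step, note that all of $\nu_1,\dots,\nu_k$ are determined by $A$, and hence so is $g'_a$. Since $\rho_a$ is conditioned on the whole of $A$, we have $\E\,g'_a(B_a)=\E\,\rho_a(g'_a)$. Also $0\leq g'_a\leq2\Delta$, so Lemma~\ref{lem:compare} gives
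\begin{equation}\label{eq:step2}
\sum_a\E\,g'_a(B_a)\geq(1-\eta)\cdot2\sum_{a<b}\E M_{ab}(\nu_a,\nu_b)-\frac{3\Delta}\eta\Ec.
\end{equation}
Combining \eqref{eq:step1}, \eqref{eq:regroup} and \eqref{eq:step2}, and using that $M$ is symmetric and nonnegative, we get
\[
\E\pen(\omega)\geq(1-\eta)^2\,\E\sum_{a,b\in[k]}M_{ab}(\nu_a,\nu_b)-\frac{6\Delta}\eta\Ec.
\]
The sum on the right is $x^{\mathsf T}Mx$ for the vector $x(a,y)=\nu_a(y)$, which has $\norm{x}_1=k$. By \eqref{eq:ms}, it is at least $k^2/\alpha(G)$ for every value of $A$. Finally, $\Ec\leq C\Def(\mu)$ by stability.
\end{proof}

We now make the penalty weak enough that the deficit outweighs any saving in the penalty. Recall the statement to be proved.

\begin{relemmamain}
\statemain
\end{relemmamain}
\begin{proof}
Set
\[
\eta=\frac\gamma8,\qquad R=\Big\lceil\frac{96\,C\Delta}\gamma\Big\rceil,\qquad \beta=-\log\Big(1-\frac1R\Big),\qquad \Lambda=e^{-\beta k/u}.
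\]
Since $1/R\leq\beta\leq2/R$, we have
\begin{equation}\label{eq:beta}
\beta\cdot\frac{6C\Delta}\eta\leq1\qquad\text{and}\qquad\beta\geq\frac\gamma{100\,C\Delta}.
\end{equation}
Let $T=T_w$ be the tensor \eqref{eq:tensor} with $w(\omega)=(1-1/R)^{\pen(\omega)}$. Each of its $N^d$ entries is a sum of $|\Omega|^k\leq N^d$ rational numbers of polynomial bit length, with a common denominator. This gives the running time. By Lemma~\ref{lem:formula},
\begin{equation}\label{eq:lognorm}
\log\norm{T}_p=\max_\mu\big\{-\beta\,\E_\mu\pen(\omega)-\Def(\mu)\big\}.
\end{equation}

For (a), let $\mu$ be the product over $a\in[k]$ of laws that witness the admissibility of the sets $U_a$. The deficit is additive over independent blocks, so $\Def(\mu)=0$. All the vertices $(a,A_a)$ and $(a,B_a)$ lie in the given independent set. The penalty is therefore the number of indices $a$ with $A_a=B_a$, which has expectation $k/u$. Now \eqref{eq:lognorm} gives $\norm{T}_p\geq\Lambda$.

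For (b), note that stability implies $\Def(\mu)\geq0$ for every $\mu$. By \eqref{eq:lognorm}, Lemma~\ref{lem:penalty} and the first inequality in \eqref{eq:beta},
\[
\log\norm{T}_p\leq-\beta(1-2\eta)\frac{k^2}{\alpha(G)}\leq-\beta\Big(1-\frac\gamma4\Big)(1+\gamma)\frac ku\leq-\beta\Big(1+\frac\gamma2\Big)\frac ku=\log\Lambda-\frac{\beta\gamma k}{2u}.
\]
The second inequality in \eqref{eq:beta} completes the proof.
\end{proof}

\section{Establishing stability}\label{sec:stability}

It remains to prove Lemmas~\ref{lem:integer} and~\ref{lem:fraction}. In both proofs we bound certain relative entropies by the deficit, and split them over the blocks with the chain rule. We then connect $\nu_a$ to $\rho_a$ by a short chain of distributions, and apply \eqref{eq:hkl} and the triangle inequality.

\subsection{Stability for integer exponents}

The gadget is the configuration of the Loomis--Whitney inequality, whose entropic form is Han's inequality \cite{Han}. A small deficit in that inequality makes the samples nearly independent. A random swap in each block, similar to the one in the product test of \cite{HM}, makes their laws nearly equal.

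\begin{relemmainteger}
\stateinteger
\end{relemmainteger}
\begin{proof}
Identify $[q]$ with $\Sigma^p$. The elements of $\Omega$ are indexed by tuples $(s^1,\dots,s^{p+1})\in\Sigma^{p+1}$, and the $i$-th coordinate of such an element is the tuple with $s^i$ omitted. The samples are $s^1$ and $s^2$. The involution $\tau_{p+1}$ exchanges the first two entries of $(s^1,\dots,s^p)$, which is possible because $p\geq2$. The other involutions are the identity.

Let $U\subseteq\Sigma$ be nonempty, and take the uniform law on $U^{p+1}$. Then $H(\omega)=(p+1)\log|U|$, and $H(\widetilde X_i)=p\log|U|$ for each $i$. The deficit is zero, and the samples are independent and uniform on $U$. So $U$ is admissible.

For stability, let $\mu$ be any law on $\Omega^k$. Let $S^i\in\Sigma^k$ list the values of $s^i$ in the $k$ blocks. Thus $A=S^1$, $B=S^2$, and $X_i$ consists of the vectors $S^j$ with $j\neq i$. We have
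\begin{equation}\label{eq:split}
p\Def(\mu)=\Big[\sum_{i=1}^{p+1}H(X_i)-pH(\omega)\Big]+\Big[H(\widetilde X_{p+1})-H(X_{p+1})\Big].
\end{equation}
Since $H(X_i)=H(\omega)-H(S^i\mid X_i)$, the first bracket equals
\[
\sum_{i=1}^{p+1}\big(H(S^i\mid S^1,\dots,S^{i-1})-H(S^i\mid X_i)\big).
\]
Every term of this sum is nonnegative, and the first term is $I(S^1;X_1)\geq I(A;B)$.

Let $\phi$ be the law of the pair $(A,B)$ after $A_a$ and $B_a$ are exchanged with probability $1/2$, independently for each $a$. Put $D=\KL{\law(A,B)}{\phi}$. By Lemma~\ref{lem:sym}, the second bracket in \eqref{eq:split} is $\KL{\law(X_{p+1})}{\law(\widetilde X_{p+1})}$, which is at least $D$ by data processing. Therefore
\begin{equation}\label{eq:ID}
I(A;B)+D\leq p\Def(\mu).
\end{equation}

Let $\theta_a=\law(A_a,B_a\mid A_{<a},B_{<a})$, and let $\theta^1_a,\theta^2_a$ be its two marginals. Let $\phi_a$ be the conditional law under $\phi$ of the $a$-th pair, given that the earlier pairs equal $(A_{<a},B_{<a})$. This is well defined because $\phi\geq2^{-k}\law(A,B)$. By Lemma~\ref{lem:sym}, the two marginals of $\phi_a$ coincide; call them $\psi_a$. The chain rule and data processing give
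\[
\sum_a\E\,\KL{\theta_a^j}{\psi_a}\leq\sum_a\E\,\KL{\theta_a}{\phi_a}=D\qquad(j=1,2).
\]
The chain rule for mutual information gives
\begin{align*}
\sum_a\E\,\KL{\theta_a^1}{\nu_a}&=\sum_aI(A_a;B_{<a}\mid A_{<a})\leq\sum_aI(A_a;B\mid A_{<a})=I(A;B),\\
\sum_a\E\,\KL{\rho_a}{\theta_a^2}&=\sum_aI(B_a;A\mid A_{<a},B_{<a})\leq\sum_aI(B_a;A\mid B_{<a})=I(A;B).
\end{align*}
Apply the triangle inequality along the chain $\nu_a,\theta_a^1,\psi_a,\theta_a^2,\rho_a$, followed by Cauchy--Schwarz and \eqref{eq:hkl}. Together with \eqref{eq:ID}, this yields
\[
\sum_a\E\,h^2(\nu_a,\rho_a)\leq4\big(2I(A;B)+2D\big)\leq8p\Def(\mu).\qedhere
\]
\end{proof}

\subsection{Stability for fractional exponents}

In the previous gadget, each symbol occurs in exactly $p$ coordinates. For fractional $p$ we replace repetition by a linear code. When $d=3$ and $r=2$, the gadget is the convolution tensor, up to rescaling the coordinates. It is classical that cosets of subgroups are the extremal sets for that tensor; see \cite{Fournier} for Young's inequality and \cite{Tao} for entropy. We do not need a structure theorem of this kind, only a comparison between the laws of two coordinates. The involution $x\mapsto-x$ prevents these laws from being different translates of one another.

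\begin{relemmafraction}
\statefraction
\end{relemmafraction}
\begin{proof}
The points $1,\dots,d$ are distinct in $\F_\ell$, and $\ell$ is odd. Consider the polynomials $Q$ of degree less than $r$ with coefficients in $\Sigma$. By Lagrange interpolation, there are nonzero scalars $c_1,c_3,\dots,c_{r+1}\in\F_\ell$ such that every such $Q$ satisfies
\[
Q(2)=c_1Q(1)+\sum_{i=3}^{r+1}c_iQ(i).
\]
Identify $[q]$ with $\Sigma$, and let $\Omega$ consist of the tuples $(c_1Q(1),Q(2),\dots,Q(d))$. The projection onto any $r$ coordinates is a bijection from $\Omega$ to $\Sigma^r$. Every $\tau_i$ is negation, and the samples are the first two coordinates.

Let $U$ be a subspace, and choose the coefficients of $Q$ independently and uniformly from $U$. Then any $r$ coordinates are independent and uniform on $U$. In particular the two samples are, because $r\geq2$. Moreover $H(\omega)=r\log|U|$ and $H(\widetilde X_i)=\log|U|$, so the deficit at $p=d/r$ is zero. Thus $U$ is admissible.

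For stability, let $\mu$ be any law on $\Omega^k$. For $J\subseteq[d]$ with $|J|=r$, the vectors $X_J=(X_i)_{i\in J}$ determine $\omega$. By Lemma~\ref{lem:sym},
\[
D_J:=\operatorname{KL}\Big(\law(X_J)\,\Big\|\,\bigotimes_{i\in J}\law(\widetilde X_i)\Big)=\sum_{i\in J}H(\widetilde X_i)-H(\omega).
\]
Each index lies in a fraction $r/d=1/p$ of these sets $J$. So $\Def(\mu)$ is the average of the nonnegative numbers $D_J$, and hence
\begin{equation}\label{eq:DJ}
D_J\leq2^d\Def(\mu)\qquad\text{for every }J.
\end{equation}

Recall that $A=X_1$ and $B=X_2$. Let $\phi_a$ be the conditional law of the $a$-th entry of $\widetilde X_1$, given that its earlier entries equal $A_{<a}$. Define $\psi_a$ in the same way from $\widetilde X_2$ and $B_{<a}$. By Lemma~\ref{lem:sym}, both distributions are invariant under negation.

First take a set $J$ that contains $1$ and $2$. Discard the other coordinates, and apply the chain rule in the order $A_1,\dots,A_k,B_1,\dots,B_k$. With \eqref{eq:DJ}, this gives
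\begin{equation}\label{eq:ends}
\sum_a\E\,\KL{\nu_a}{\phi_a}+\sum_a\E\,\KL{\rho_a}{\psi_a}\leq2^d\Def(\mu).
\end{equation}

It remains to compare $\phi_a$ with $\psi_a$. Let $Y=(X_3,\dots,X_{r+1})$ and $Z=\sum_{i=3}^{r+1}c_iX_i$, so that $B=A+Z$. For a distribution $\phi$ on $\Sigma$ and $z\in\Sigma$, write $\phi+z$ for its translate by $z$. Put $\theta_a=\law(A_a\mid Y,A_{<a})$. Since $Y$ determines $Z$, the pairs $(Y,A_{<a})$ and $(Y,B_{<a})$ determine each other, and $\law(B_a\mid Y,B_{<a})=\theta_a+Z_a$. Apply the chain rule to $D_J$, revealing $Y$ first, for $J=\{1,3,\dots,r+1\}$ and for $J=\{2,3,\dots,r+1\}$. We obtain
\[
\sum_a\E\,\KL{\theta_a}{\phi_a}\leq2^d\Def(\mu),\qquad
\sum_a\E\,\KL{\theta_a+Z_a}{\psi_a}\leq2^d\Def(\mu).
\]
Hellinger distance is invariant under translation, so \eqref{eq:hkl} and the triangle inequality give
\begin{equation}\label{eq:shifted}
\sum_a\E\,h^2(\phi_a+Z_a,\psi_a)\leq4\cdot2^d\Def(\mu).
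\end{equation}

We now remove the shift. Let $\phi,\psi$ be distributions that are invariant under negation, let $z\in\Sigma$, and put $\delta=h(\phi+z,\psi)$. Negating both arguments shows that $h(\phi-z,\psi)=\delta$. Hence
\[
h(\phi+2z,\phi)=h(\phi+z,\phi-z)\leq2\delta.
\]
Since $z=\frac{\ell+1}2\cdot2z$, using this bound $\frac{\ell+1}2$ times gives $h(\phi+z,\phi)\leq(\ell+1)\delta$. It follows that $h(\phi,\psi)\leq(\ell+2)\delta$. Applying this to $\phi_a,\psi_a,Z_a$ for every outcome, we deduce from \eqref{eq:shifted} that
\begin{equation}\label{eq:middle}
\sum_a\E\,h^2(\phi_a,\psi_a)\leq4(\ell+2)^22^d\Def(\mu).
\end{equation}

Finally, apply the triangle inequality along the chain $\nu_a,\phi_a,\psi_a,\rho_a$. By \eqref{eq:hkl}, \eqref{eq:ends} and \eqref{eq:middle},
\[
\sum_a\E\,h^2(\nu_a,\rho_a)\leq3\big(1+4(\ell+2)^2\big)2^d\Def(\mu)\leq15(\ell+2)^22^d\Def(\mu).\qedhere
\]
\end{proof}

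\begin{thebibliography}{99}

\bibitem{ABDFS} S.~Aaronson, S.~Beigi, A.~Drucker, B.~Fefferman, and P.~Shor. The power of unentanglement. \emph{Theory of Computing}, 5:1--42, 2009.

\bibitem{AIM} S.~Aaronson, R.~Impagliazzo, and D.~Moshkovitz. AM with multiple Merlins. In \emph{CCC}, 2014.

\bibitem{BBHKSZ} B.~Barak, F.~G.~S.~L. Brand\~ao, A.~W. Harrow, J.~Kelner, D.~Steurer, and Y.~Zhou. Hypercontractivity, sum-of-squares proofs, and their applications. In \emph{STOC}, 2012.

\bibitem{BKS} B.~Barak, J.~Kelner, and D.~Steurer. Rounding sum-of-squares relaxations. In \emph{STOC}, 2014.

\bibitem{BV} A.~Bhaskara and A.~Vijayaraghavan. Approximating matrix $p$-norms. In \emph{SODA}, 2011.

\bibitem{BGGLT} V.~Bhattiprolu, M.~Ghosh, V.~Guruswami, E.~Lee, and M.~Tulsiani. Weak decoupling, polynomial folds, and approximate optimization over the sphere. In \emph{FOCS}, 2017.

\bibitem{BKRW} M.~Braverman, Y.~K. Ko, A.~Rubinstein, and O.~Weinstein. ETH hardness for densest-$k$-subgraph with perfect completeness. In \emph{SODA}, 2017.

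\bibitem{CCE} E.~A. Carlen and D.~Cordero-Erausquin. Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities. \emph{Geometric and Functional Analysis}, 19:373--405, 2009.

\bibitem{DinurPCP} I.~Dinur. The PCP theorem by gap amplification. \emph{Journal of the ACM}, 54(3), 2007.

\bibitem{DinurGap} I.~Dinur. Mildly exponential reduction from gap 3SAT to polynomial-gap label-cover. ECCC TR16-128, 2016.

\bibitem{Fournier} J.~J.~F. Fournier. Sharpness in Young's inequality for convolution. \emph{Pacific Journal of Mathematics}, 72:383--397, 1977.

\bibitem{FG} S.~Friedland and S.~Gaubert. Complexity of geometric programming in the Turing model and application to nonnegative tensors. arXiv:2301.10637, 2023.

\bibitem{FGH} S.~Friedland, S.~Gaubert, and L.~Han. Perron--Frobenius theorem for nonnegative multilinear forms and extensions. \emph{Linear Algebra and its Applications}, 438:738--749, 2013.

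\bibitem{FW} J.~Friedman and A.~Wigderson. On the second eigenvalue of hypergraphs. \emph{Combinatorica}, 15:43--65, 1995.

\bibitem{Han} T.~S. Han. Nonnegative entropy measures of multivariate symmetric correlations. \emph{Information and Control}, 36:133--156, 1978.

\bibitem{HM} A.~W. Harrow and A.~Montanaro. Testing product states, quantum Merlin--Arthur games and tensor optimization. \emph{Journal of the ACM}, 60(1), 2013.

\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{Journal of Computer and System Sciences}, 63:512--530, 2001.

\bibitem{KLM} P.~Keevash, J.~Lenz, and D.~Mubayi. Spectral extremal problems for hypergraphs. \emph{SIAM Journal on Discrete Mathematics}, 28:1838--1854, 2014.

\bibitem{LW} Y.~Liu and P.~Wu. The power of unentanglement without destructive interference. arXiv:2604.27886, 2026.

\bibitem{Manurangsi} P.~Manurangsi. Almost-polynomial ratio ETH-hardness of approximating densest $k$-subgraph. In \emph{STOC}, 2017.

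\bibitem{MR} P.~Manurangsi and P.~Raghavendra. A birthday repetition theorem and complexity of approximating dense CSPs. In \emph{ICALP}, 2017.

\bibitem{MS} T.~S. Motzkin and E.~G. Straus. Maxima for graphs and a new proof of a theorem of Tur\'an. \emph{Canadian Journal of Mathematics}, 17:533--540, 1965.

\bibitem{Nesterov} Y.~Nesterov. Random walk in a simplex and quadratic optimization over convex polytopes. CORE Discussion Paper 2003/71, 2003.

\bibitem{Nikiforov} V.~Nikiforov. Analytic methods for uniform hypergraphs. \emph{Linear Algebra and its Applications}, 457:455--535, 2014.

\bibitem{PY} C.~H. Papadimitriou and M.~Yannakakis. Optimization, approximation, and complexity classes. \emph{Journal of Computer and System Sciences}, 43:425--440, 1991.

\end{thebibliography}

\end{document}
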